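\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\bg}{{\bf g}}
\newcommand{\one}{{\bf 1}}
\newcommand{\simplex}{{\triangle}}
\DeclareMathOperator{\taut}{taut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
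\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\title[Irrational toric varieties with varying exponents]{Degenerations of Real Irrational Toric Varieties with Varying Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real irrational toric variety in a simplex depends on a list of real exponent vectors and on positive weights. We determine all Hausdorff limits of these varieties when the exponents and the weights both vary arbitrarily. Every limit is a one-parameter degeneration and a bi-Lipschitz ball made of truncated toric varieties. Any sequence of exponents has a subsequence for which an explicit integral identifies the space of limits with a secondary polytope. For fixed exponents, the limits were found by Postinghel, Sottile, and Villamizar, and the space they form by Pir and Sottile. We also characterize the convergent sequences of exponents for which every limit remains a toric degeneration.
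\end{abstract}

\maketitle

\section*{Introduction}

Let $\calA=(\ba_1,\dotsc,\ba_n)$ be a configuration of points that affinely spans $\R^d$, and let $w\in\R^n_>$. The real irrational toric variety $X_{\calA,w}$ is the closure, in the standard simplex $\simplex\subset\R^n$, of the set of points with homogeneous coordinates $[w_1x^{\ba_1}:\dotsb:w_nx^{\ba_n}]$ for $x\in\R^d_>$. These sets are the closed exponential families on $n$ states in statistics, and toric B\'ezier patches are their linear images~\cite{CGS}. By Birch's Theorem, the map $\taut_\calA\colon z\mapsto\sum z_j\ba_j$ identifies $X_{\calA,w}$ with the convex hull $\Delta_\calA$ of $\calA$.

When $\calA$ is fixed and $w$ varies, the Hausdorff limits of $X_{\calA,w}$ are well understood. For integral $\calA$, Garc\'ia-Puente, Sottile, and Zhu~\cite{GSZ} described them using the work of Kapranov, Sturmfels, and Zelevinsky~\cite{KSZ1,KSZ2}. For real $\calA$, Postinghel, Sottile, and Villamizar~\cite[Th.~3.3]{PSV} proved that every sequence $X_{\calA,w_i}$ has a subsequence converging to a toric degeneration, which is a union of toric varieties indexed by the facets of a regular subdivision of $\calA$. Pir and Sottile~\cite{PS} then showed that these limits form a space homeomorphic to the secondary polytope $\Sigma(\calA)$.

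Real exponents, unlike integral ones, can move continuously, and moving them produces new limits. A limit may be supported on a nonregular triangulation, even when the exponents converge to points in general position (Example~\ref{Ex:mother}). It need not be a union of toric varieties at all (Example~\ref{Ex:three}). Its pieces are in general \emph{truncated} toric varieties, in which $\log x$ is confined to a polyhedron.

We extend the results of~\cite{PSV} and~\cite{PS} to arbitrary sequences of exponents. The points may collide, become affinely dependent, or escape to infinity, at any rates. A \emph{one-parameter degeneration} is a limit of $X_{\calA(t),w(t)}$ as $t\to\infty$, where $\calA(t)$ and $\log w(t)$ are semialgebraic functions of $t$. Our main result is the following.\medskip

\noindent{\bf Theorem~\ref{Th:main}.}
{\it Every sequence of configurations of $n$ points in $\R^d$ has a subsequence $\{\calA_i\mid i\in\N\}$ with the following properties. Let $\calB:=\calA_1$, and let $\calL$ be the space of all Hausdorff limits of subsequences of $\{X_{\calA_i,w_i}\}$, for all choices of weights $w_i\in\R^n_>$.
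\begin{enumerate}
\item[(i)] Each $X\in\calL$ is a finite union of $d$-dimensional truncated toric varieties with distinct supports.
\item[(ii)] Each $X\in\calL$ is a one-parameter degeneration.
\item[(iii)] For each $X\in\calL$, the map $\taut_\calB\colon X\to\Delta_\calB$ is a bi-Lipschitz homeomorphism.
\item[(iv)] If $s_X$ denotes its inverse, then $\Phi(X):=\int_{\Delta_\calB}s_X(p)\,dp$ defines a homeomorphism from $\calL$ onto the secondary polytope $\Sigma(\calB)$. A sequence $\{X_{\calA_i,w_i}\}$ converges if and only if the vectors $\Phi(X_{\calA_i,w_i})$ converge.
\end{enumerate}}\medskip

In particular, (i)--(iii) describe every Hausdorff limit of $d$-dimensional real irrational toric varieties in $\simplex$. Part (iv) comes from the inequalities
\[
  M^{-1}\,d_H(X,X')^{d+1}\ \leq\ \|\Phi(X)-\Phi(X')\|\ \leq\ M\,d_H(X,X')
\]
for $X=X_{\calA_i,w}$ and $X'=X_{\calA_i,w'}$, where $M$ is independent of $i$, $w$, and $w'$. The exponent $d+1$ is optimal (Theorem~\ref{Th:uniform}).

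We also determine how far the conclusion of~\cite{PSV} holds unchanged. If $\calA_i$ converges to a configuration $\calA$, then all limits are toric degenerations for $\calA$ if and only if $\calA_i$ eventually has the same regular subdivisions as $\calA$ (Theorem~\ref{Th:stable}). The theorem of~\cite{PSV} is the case of a constant sequence.

Our method is to project every $X_{\calA_i,w_i}$ using one configuration $\calB$ of the same combinatorial type. That this projection is bijective on the positive part is a generalization of Birch's Theorem due to Craciun, Garc\'ia-Puente, and Sottile~\cite{CGS} and to M\"uller and Regensburger~\cite{MR}. We make it uniform with a sign argument like the one used by Stewart~\cite{St} for scaled projections. Integrating sections is how Billera and Sturmfels~\cite{BS} construct the secondary polytope, and $\Phi$ is an analog of the center of mass of a projective variety~\cite{Zh}. The central step is to show that $\Phi(X_{\calA,w})$ is the expected GKZ vector of a random regular triangulation, obtained by adding Gumbel noise to $\log w$. Averaging the maximizer of a randomly perturbed linear function is a known device in optimization; see~\cite{Ber}.

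Section~\ref{S:comb} compares the regular triangulations of configurations of the same type. Section~\ref{S:graphs} realizes their toric varieties as Lipschitz graphs over a single polytope. Section~\ref{S:degen} introduces the degenerations, gives examples, and states our theorems, which are proved in Section~\ref{S:proofs}.

\section{Combinatorics of configurations}\label{S:comb}

Fix $d\geq1$, set $r:=d+1$, and fix $n>r$. Write $[n]:=\{1,\dotsc,n\}$ and let $\|\cdot\|$ be the $\ell_1$-norm. The maps $\Exp$ and $\Log$, and inequalities between vectors, are coordinatewise. Let $\one$ be the vector of ones and $\one_I$ the indicator vector of $I\subset[n]$.

A \emph{configuration} is a list $\calA=(\ba_1,\dotsc,\ba_n)$ of points, not necessarily distinct, that affinely spans $\R^d$. The spanning condition loses nothing, as in any sequence of lists we may pass to a subsequence whose affine spans have constant dimension and choose coordinates on them. Let $A$ be the $r\times n$ matrix with columns $(1,\ba_j)$. Its row space $\Aff(\calA)\subset\R^n$ is the space of affine functions on $\calA$. A \emph{basis} is an $r$-element set $I\subset[n]$ whose minor $\det A_I$ is nonzero. The matrix of a configuration $\calB=(\bb_1,\dotsc,\bb_n)$ is written $B$.

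\subsection{Similar configurations}
We call $\calA$ and $\calB$ \emph{similar} if $\det A_I$ and $\det B_I$ have the same sign in $\{-,0,+\}$ for every $I$. They then have the same oriented matroid, so that $\ker A$ and $\ker B$ have the same sign vectors, as do $\Aff(\calA)$ and $\Aff(\calB)$~\cite[Ch.~3]{OM}.

A \emph{circuit} $C$ is the sign vector of a nonzero element of $\ker A$ with minimal support. There is a unique $c_C(\calA)\in\ker A$ of norm one with sign vector $C$, and these vectors span $\ker A$. The \emph{$\calA$-pattern} of $\lambda\in\R^n$ is the list of signs of $c_C(\calA)\cdot\lambda$, indexed by the circuits. It is zero exactly when $\lambda\in\Aff(\calA)$. We say that $\lambda$ is \emph{generic} if its pattern has no zero entry. The generic vectors with a given pattern form a \emph{chamber} of the arrangement of hyperplanes $c_C(\calA)^\perp$. Two circuits give the same hyperplane only if they are equal or opposite.

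Similar configurations are \emph{strongly similar} if they have the same set of patterns. There are finitely many strong similarity classes, and each is a semialgebraic set by the Tarski--Seidenberg Theorem.

\subsection{Regular subdivisions and the secondary polytope}
For a basis $I$ and $\lambda\in\R^n$, let $D^\calA_I\lambda$ be the unique element of $\lambda+\Aff(\calA)$ that vanishes on $I$. The \emph{regular subdivision} $\calS_\calA(\lambda)$ is the collection of sets
\[
  \{j\in[n]\mid (D^\calA_I\lambda)_j=0\}\,,\qquad\mbox{for the bases $I$ with }D^\calA_I\lambda\leq0\,.
\]
These sets are its \emph{facets}. They record which of the lifted points $(\ba_j,\lambda_j)$ lie on each upper facet of the convex hull of all lifted points. No facet contains another, and the convex hulls of the facets are $d$-dimensional polytopes with disjoint interiors that cover $\Delta_\calA$. One subdivision \emph{refines} another if each of its facets lies in a facet of the other. A regular subdivision whose facets are bases is a \emph{regular triangulation}.

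For $j\notin I$, the number $(D_I^\calA\lambda)_j$ has the sign of $c_C(\calA)\cdot\lambda$, where $C$ is the circuit supported in $I\cup\{j\}$ with $C_j=+$. Thus a generic $\lambda$ induces a triangulation. Moreover, if $\calA$ and $\calB$ are similar and the $\calA$-pattern of $\lambda$ is the $\calB$-pattern of $\mu$, then $\calS_\calA(\lambda)=\calS_\calB(\mu)$. Strongly similar configurations therefore have the same regular subdivisions.

Fix a configuration $\calB$. The \emph{GKZ vector} of a set $T$ of bases is
\[
   \phi_T\ :=\ \frac{1}{r!}\sum_{I\in T}|\det B_I|\,\one_I\,.
\]
We always compute it with $\calB$, even when $T$ comes from another configuration. The \emph{secondary polytope} $\Sigma(\calB)$ is the convex hull of the GKZ vectors of the regular triangulations of $\calB$. We recall its structure from~\cite[Ch.~7]{GKZ} and~\cite[Ch.~5]{DLRS}.

\begin{proposition}\label{P:GKZ}
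The affine span of $\Sigma(\calB)$ is a translate of $\ker B$, of dimension $n-r$. The face on which $\mu\in\R^n$ is maximized depends only on $\calS=\calS_\calB(\mu)$; denote it by $\Sigma_\calS$. The map $\calS\mapsto\Sigma_\calS$ is a bijection from regular subdivisions to nonempty faces, and $\calS$ refines $\calS'$ if and only if $\Sigma_\calS\subset\Sigma_{\calS'}$. The vertices are the faces $\Sigma_T=\{\phi_T\}$ of the regular triangulations.
\end{proposition}

Let $h(\mu):=\max\{\mu\cdot q\mid q\in\Sigma(\calB)\}$. If a chamber of $\calB$ induces the triangulation $T$, then $h(\mu)=\mu\cdot\phi_T$ on the closure of that chamber. The next lemma transfers the convexity of $h$ to any strongly similar configuration.

\begin{lemma}\label{L:monotone}
There is a constant $\kappa>0$, depending only on $\calB$, with the following property. For every $\calA$ strongly similar to $\calB$ and every $\lambda\in\R^n$, there is a $\mu\in[-1,1]^n$ such that
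\[
   \mu\cdot(\phi_{T'}-\phi_T)\ \geq\ \kappa
\]
whenever $u$ and $u+\lambda$ are generic for $\calA$ and the triangulations $T=\calS_\calA(u)$ and $T'=\calS_\calA(u+\lambda)$ are distinct.
\end{lemma}

\begin{proof}
Fix a finite set $P\subset[-1,1]^n$ containing a vector of each $\calB$-pattern. Let $\mu\in P$ have $\calB$-pattern equal to the $\calA$-pattern of $\lambda$. As $P$ and the set of regular triangulations of $\calB$ are finite, it suffices to show that $\mu\cdot(\phi_{T'}-\phi_T)>0$.

After a small perturbation of $u$, which changes neither $T$ nor $T'$, the segment from $u$ to $u+\lambda$ crosses the hyperplanes $c_C(\calA)^\perp$ one at a time. Let $R_0,\dotsc,R_m$ be the chambers it visits and $T=T_0,\dotsc,T_m=T'$ their triangulations. The patterns of $R_{k-1}$ and $R_k$ differ only at one pair $\pm C_k$, where we take $c_{C_k}(\calA)$ to be positive on $R_k$. Then $c_{C_k}(\calA)\cdot\lambda>0$, and so $c_{C_k}(\calB)\cdot\mu>0$.

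Let $R'_k$ be the chamber of $\calB$ with the same pattern as $R_k$. It induces $T_k$. The only hyperplane of the arrangement separating $R'_{k-1}$ from $R'_k$ is $c_{C_k}(\calB)^\perp$, so their closures share a facet that spans this hyperplane. The linear functions $\phi_{T_{k-1}}$ and $\phi_{T_k}$ both equal $h$ on that facet, and $\phi_{T_k}\geq\phi_{T_{k-1}}$ on $R'_k$. Hence
\[
   \phi_{T_k}-\phi_{T_{k-1}}\ =\ t_k\,c_{C_k}(\calB)\qquad\mbox{with}\quad t_k\geq0\,.
\]
Some $t_k$ is positive, as $\phi_T\neq\phi_{T'}$. Summing over $k$ and pairing with $\mu$ proves the lemma.
\end{proof}

\section{Toric varieties as Lipschitz graphs}\label{S:graphs}

Let $\simplex:=\{z\in\R^n_\geq\mid\|z\|=1\}$, and let $\simplex^F$ be its face of vectors supported in $F\subset[n]$. For nonzero $y\in\R^n_\geq$, write $[y]:=y/\|y\|\in\simplex$. Given a configuration $\calA$ and a weight $w=\Exp(v)$, the \emph{real irrational toric variety} $X_{\calA,w}$ is the closure of
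\[
   X^\circ_{\calA,w}\ :=\ \simplex\cap\Exp\bigl(v+\Aff(\calA)\bigr)
   \ =\ \{[\Exp(v+A^\top\theta)]\mid\theta\in\R^r\}\,.
\]
Its points with positive coordinates are those of $X^\circ_{\calA,w}$, so it determines, and is determined by, the coset $v+\Aff(\calA)$.

\subsection{A uniform version of Birch's Theorem}
We use the following result of M\"uller and Regensburger~\cite[Prop.~3.9]{MR}; see also~\cite[\S3]{MHR}.

\begin{proposition}\label{P:Birch}
If $\calA$ and $\calB$ are similar and $v\in\R^n$, then $\theta\mapsto B\Exp(v+A^\top\theta)$ is a diffeomorphism from $\R^r$ onto the interior of the cone generated by the columns of $B$.
\end{proposition}

For $z\in\simplex$ we have $Bz=(1,\taut_\calB(z))$, where $\taut_\calB(z):=\sum z_j\bb_j$.

\begin{lemma}\label{L:Lipschitz}
There is a constant $K$, depending only on $\calB$, such that for every $\calA$ similar to $\calB$ and every $w$, the map $\taut_\calB\colon X_{\calA,w}\to\Delta_\calB$ is a bijection whose inverse is $K$-Lipschitz.
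\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the closures of the finitely many orthants $\{y\mid\sign y=\sign\mu\}$ with $\mu\in\Aff(\calB)$. A nonzero $y\in\Gamma$ has $\mu\cdot y>0$ for some $\mu\in\Aff(\calB)$, and so $By\neq0$. As $\Gamma$ is a closed cone, there is a $K$ with $\|y\|\leq K\|By\|$ for all $y\in\Gamma$.

If $z,z'\in X^\circ_{\calA,w}$, then $z-z'$ has the same sign vector as $\Log z-\Log z'\in\Aff(\calA)$, so it lies in $\Gamma$. Thus $\|z-z'\|\leq K\|\taut_\calB(z)-\taut_\calB(z')\|$, and this extends to $X_{\calA,w}$ by continuity. The image of $X_{\calA,w}$ is a compact subset of $\Delta_\calB$ which contains the interior of $\Delta_\calB$ by Proposition~\ref{P:Birch}.
\end{proof}

\subsection{Hausdorff distance between graphs}
The Hausdorff distance $d_H(X,X')$ between nonempty closed subsets of $\simplex$ is the greatest distance from a point of either set to the other set. It makes the collection of these subsets a compact metric space. A \emph{cluster point} of a sequence of such sets is the limit of a subsequence.

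Let $\calG(\calB)$ consist of the images of the $K$-Lipschitz maps $s\colon\Delta_\calB\to\simplex$ with $\taut_\calB(s(p))=p$ for all $p$. A set $X\in\calG(\calB)$ determines its map $s_X$, and we define
\[
   \Phi(X)\ :=\ \int_{\Delta_\calB}s_X(p)\,dp\ \in\ \R^n\,.
\]
By Lemma~\ref{L:Lipschitz}, $X_{\calA,w}\in\calG(\calB)$ whenever $\calA$ is similar to $\calB$.

\begin{lemma}\label{L:compact}
In the Hausdorff metric, $\calG(\calB)$ is compact and $\Phi$ is Lipschitz.
\end{lemma}

\begin{proof}
We have $d_H(X,X')\leq\sup_p\|s_X(p)-s_{X'}(p)\|$, so compactness follows from the Arzel\`a--Ascoli Theorem. Let $K'$ be a Lipschitz constant for $\taut_\calB$. Given $p$, choose $p'$ with $\|s_X(p)-s_{X'}(p')\|\leq d_H(X,X')$. Then $\|p-p'\|\leq K'd_H(X,X')$, and therefore $\|s_X(p)-s_{X'}(p)\|\leq(1+KK')\,d_H(X,X')$. Now integrate over $p$.
\end{proof}

\subsection{Coordinate charts}
Let $I$ be a basis of $\calA$ and $w=\Exp(v)$. For $x\in\R^I$, let $\ell_I(x)$ be the unique point of $v+\Aff(\calA)$ whose restriction to $I$ is $x$. Its coordinates $\ell_{I,j}$ are affine functions on $\R^I$ satisfying $\ell_{I,j}(x+t\one)=\ell_{I,j}(x)+t$. The \emph{chart} of $X_{\calA,w}$ associated to $I$ is
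\[
   f_I\colon\R^I_>\to\R^n_>\,,\qquad f_I(y)\ :=\ \Exp\ell_I(\Log y)\,.
\]
It parametrizes the cone over $X^\circ_{\calA,w}$, and the restriction of $f_I(y)$ to $I$ is $y$.

\begin{lemma}\label{L:integral}
Let $\calA$ be similar to $\calB$, let $X=X_{\calA,w}$, and let $g$ be a nonnegative Borel function on $\R^n_\geq$. Then, summing over all bases,
\[
  \int_{\Delta_\calB}\int_0^\infty g\bigl(t\,s_X(p)\bigr)\,t^d\,dt\,dp
  \ =\ \sum_I|\det B_I|\int_{\R^I_>}g(f_I(y))\,dy\,.
\]
\end{lemma}

\begin{proof}
Put $z=z(\theta):=\Exp(v+A^\top\theta)$. The map $(t,p)\mapsto(t,tp)$ has Jacobian $t^d$, and $t\,s_X(p)=z$ when $(t,tp)=Bz$. By the Cauchy--Binet formula and similarity, the Jacobian of $\theta\mapsto Bz$ is
\[
   J(\theta)\ =\ \sum_I|\det B_I|\,|\det A_I|\prod_{j\in I}z_j\,.
\]
By Proposition~\ref{P:Birch}, the left side is $\int_{\R^r}g(z)J(\theta)\,d\theta$. For each basis $I$, the map $\theta\mapsto z|_I$ is a diffeomorphism onto $\R^I_>$ whose Jacobian has absolute value $|\det A_I|\prod_{j\in I}z_j$. Changing variables in each term gives the right side.
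\end{proof}

For $z\in\simplex$ and $\epsilon>0$, define the compact set
\[
  W(z,\epsilon)\ :=\ \{tz'\mid 1\leq t\leq2,\ z'\in\simplex,\ \|z'-z\|\leq\epsilon\}\,.
\]

\begin{lemma}\label{L:volume}
There is a constant $\gamma>0$, depending only on $\calB$, such that if $\calA$ is similar to $\calB$, $z\in X_{\calA,w}$, and $0<\epsilon\leq1$, then $\vol f_I^{-1}(W(z,\epsilon))\geq\gamma\epsilon^d$ for some basis $I$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:integral} to the indicator function of $W(z,\epsilon)$. The inner integral on the left is at least $1$ for all $p\in\Delta_\calB$ within distance $\epsilon/K$ of $\taut_\calB(z)$. These points include a homothetic copy of $\Delta_\calB$ with ratio $\epsilon/(1+K\operatorname{diam}\Delta_\calB)$. The left side is thus at least $\epsilon^d$ times a positive constant depending only on $\calB$, while the right side is at most $\max_I\vol f_I^{-1}(W(z,\epsilon))$ times $\sum_I|\det B_I|$.
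\end{proof}

\section{Degenerations with varying exponents}\label{S:degen}

\subsection{Toric degenerations}
Let $\calS$ be a regular subdivision of $\calA$. Its \emph{geometric realization} is $|\calS|:=\bigcup_{F\in\calS}\simplex^F$. For a facet $F$, let $X_{F,w}\subset\simplex^F$ be the toric variety of the points and weights indexed by $F$. The sets
\[
   X_\calA(\calS,w)\ :=\ \bigcup_{F\in\calS}X_{F,w}
\]
are the \emph{toric degenerations} for $\calA$. The facets of $\calS$ are the maximal supports of points of $X_\calA(\calS,w)$, and $X_\calA(T,w)=|T|$ for a triangulation $T$.

\begin{lemma}\label{L:toric}
Let $\calA_i\to\calA$ with each $\calA_i$ similar to $\calA$, let $\calS$ be a regular subdivision of $\calA$, and let $u_i,\overline{v}_i\in\R^n$ with $\overline{v}_i\to v$. Suppose that each facet $F$ of $\calS$ contains a basis $I$ such that $D_I^{\calA_i}u_i$ vanishes on $F$ and tends to $-\infty$ in all other coordinates. Then
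\[
   \lim_{i\to\infty}X_{\calA_i,\Exp(u_i+\overline{v}_i)}\ =\ X_\calA(\calS,\Exp v)\,.
\]
\end{lemma}

\begin{proof}
Let $X$ be a cluster point, so that $X\in\calG(\calA)$ by Lemma~\ref{L:compact}. For $F$ and $I$ as in the statement and $\theta\in\R^r$, the limit of $[\Exp(D_I^{\calA_i}u_i+\overline{v}_i+A_i^\top\theta)]$ lies in $X$. These limits are dense in $X_{F,\Exp v}$, so $X$ contains $X_\calA(\calS,\Exp v)$. By Birch's Theorem for each facet, $\taut_\calA$ maps this subset onto $\Delta_\calA$. As $\taut_\calA$ is injective on $X$, the subset is all of $X$.
\end{proof}

For constant $\calA_i$ this gives the limit of~\cite[Th.~3.2]{PSV},
\begin{equation}\label{Eq:toric}
   \lim_{t\to\infty}X_{\calA,\Exp(v+t\lambda)}\ =\ X_\calA(\calS_\calA(\lambda),\Exp v)\,.
\end{equation}

\begin{example}\label{Ex:mother}
We use the classical nonregular triangulation of two concentric triangles~\cite{DLRS}. Identify $\R^2$ with $\mathbb{C}$ and let $\omega$ be a primitive cube root of unity. Let $\calA_\epsilon$ consist of the inner points $\omega^k$ and the outer points $4e^{\sqrt{-1}\,\epsilon}\omega^k$ for $k=0,1,2$. No three points of $\calA_0$ are collinear. Lift the inner points to height $0$ and the outer points to height $-1$. This subdivides $\calA_0$ into a triangle and three trapezoids. For small $\epsilon\neq0$, the lifted quadrilaterals have two skew edges, and we get a regular triangulation of $\calA_\epsilon$ that is invariant under rotation by $\omega$. Some such triangulation $T$ occurs for a sequence $\epsilon_i\to0$. By~\eqref{Eq:toric}, there are weights $w_i$ with $X_{\calA_{\epsilon_i},w_i}\to|T|$.

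This limit is not a toric degeneration for $\calA_0$. If some heights induced $T$ on $\calA_0$, then so would their average under the rotations. But invariant heights lift each trapezoid to a plane, so they cannot divide it into two facets.
\end{example}

\subsection{Truncated toric varieties}
Let $F\subset[n]$, let $(\be_j\mid j\in F)$ be points that affinely span $\R^d$, and let $w\in\R^F_>$. Let $U\subset\R^d$ be a nonempty intersection of finitely many open half-spaces. The closure of
\[
  \bigl\{\,[\,w_j\exp(\be_j\cdot\theta)\mid j\in F\,]\ \bigm|\ \theta\in U\bigr\}\ \subset\ \simplex^F
\]
is a $d$-dimensional \emph{truncated toric variety} with \emph{support} $F$. It is a toric variety when $U=\R^d$. The toric cubes of~\cite{EHS} are sets of a similar kind.

A \emph{one-parameter degeneration} is a Hausdorff limit $\lim_{t\to\infty}X_{\calA(t),\Exp v(t)}$, where the configuration $\calA(t)$ and the vector $v(t)$ are semialgebraic functions of $t$. This limit always exists (Lemma~\ref{L:arc}). By~\eqref{Eq:toric}, toric degenerations are the case when $\calA(t)$ is constant and $v(t)$ is affine.

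\begin{example}\label{Ex:three}
Let $\calA(t)=(0,\frac1t,1)$ and $w=(1,\beta,1)$, giving the curve $[1:\beta e^{\theta/t}:e^\theta]$. As $t\to\infty$, fixed values of $\theta$ give the segment from $[1:\beta:0]$ to $[0:0:1]$. The values $\theta=t\theta'$ with $\theta'<0$ give the segment from $[1:0:0]$ to $[1:\beta:0]$. The limit is the union of these two segments. The second is a proper part of an edge of $\simplex$, so the limit is not a finite union of toric varieties.

For $\calB=(0,1,2)$, the secondary polytope is the segment from $(1,0,1)$ to $(\frac12,1,\frac12)$. The value of $\Phi$ on this limit is the point of that segment with second coordinate $\beta/(1+\beta)$.
\end{example}

\subsection{The space of limits}
We now state our results.

\begin{theorem}\label{Th:main}
Every sequence of configurations of $n$ points in $\R^d$ has a subsequence $\{\calA_i\mid i\in\N\}$ with the following properties. Let $\calB:=\calA_1$, and let $\calL$ be the space of all Hausdorff limits of subsequences of $\{X_{\calA_i,w_i}\}$, for all choices of weights $w_i\in\R^n_>$.
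\begin{enumerate}
\item[(i)] Each $X\in\calL$ is a finite union of $d$-dimensional truncated toric varieties with distinct supports.
\item[(ii)] Each $X\in\calL$ is a one-parameter degeneration.
\item[(iii)] For each $X\in\calL$, the map $\taut_\calB\colon X\to\Delta_\calB$ is a bi-Lipschitz homeomorphism.
\item[(iv)] The map $\Phi$ is a homeomorphism from $\calL$ onto $\Sigma(\calB)$. A sequence $\{X_{\calA_i,w_i}\}$ converges if and only if the vectors $\Phi(X_{\calA_i,w_i})$ converge.
\end{enumerate}
Moreover, for $X\in\calL$ and a regular subdivision $\calS$ of $\calB$, the point $\Phi(X)$ lies in the face $\Sigma_\calS$ if and only if $X\subset|\calS|$.
\end{theorem}

The pieces in (i) are given explicitly in Subsection~\ref{S:limit}. For a semialgebraic family of exponents, no subsequence is needed.

\begin{corollary}\label{C:family}
Let $\calA(t)$ be a semialgebraic family of configurations. The limits of convergent sequences $X_{\calA(t_i),w_i}$ with $t_i\to\infty$ are exactly the sets $\lim_{t\to\infty}X_{\calA(t),\Exp v(t)}$ with $v(t)$ semialgebraic. For $\calB=\calA(t_0)$ with $t_0$ sufficiently large, $\Phi$ maps the space of these limits homeomorphically onto $\Sigma(\calB)$.
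\end{corollary}

Let $\calH(\calA)$ be the closure of $\{X_{\calA,w}\mid w\in\R^n_>\}$ in the Hausdorff metric. This is the space studied in~\cite{PS}. Part (iv) of Theorem~\ref{Th:main} follows from a parametrization of $\calH(\calA)$ whose modulus of continuity is uniform in $\calA$.

\begin{theorem}\label{Th:uniform}
For each configuration $\calB$ there is a constant $M$ such that, for every $\calA$ strongly similar to $\calB$, the map $\Phi$ is a bijection from $\calH(\calA)$ onto $\Sigma(\calB)$, and
\begin{equation}\label{Eq:Holder}
  M^{-1}\,d_H(X,X')^{d+1}\ \leq\ \|\Phi(X)-\Phi(X')\|\ \leq\ M\,d_H(X,X')
\end{equation}
for all $X,X'\in\calH(\calA)$. For every $d$, the statement becomes false if $d+1$ is replaced by a smaller exponent.
\end{theorem}

Lastly, we characterize when converging exponents produce no new limits.

\begin{theorem}\label{Th:stable}
Suppose that $\calA_i$ converges to a configuration $\calA$. The following are equivalent.
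\begin{enumerate}
\item[(a)] For all weights $w_i$, every cluster point of $\{X_{\calA_i,w_i}\}$ is a toric degeneration $X_\calA(\calS,w)$.
\item[(b)] For all large $i$, the configurations $\calA_i$ and $\calA$ have the same regular subdivisions.
\end{enumerate}
\end{theorem}

Condition (b) holds for every sequence converging to $\calA$ when $\calA$ lies in the interior of its strong similarity class. Such configurations form a dense open set, since the classes are semialgebraic and finite in number.

\section{Hausdorff limits and the secondary polytope}\label{S:proofs}

The proof of Theorem~\ref{Th:main} has three steps. We first read off the limit of a sequence from its charts (Lemma~\ref{L:limit}). We next express $\Phi$ as an average of GKZ vectors (Lemma~\ref{L:Gumbel}). We then combine this with Lemma~\ref{L:monotone} to prove Theorem~\ref{Th:uniform}, and pass to the limit. Theorem~\ref{Th:stable} is proved in the last subsection.

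\subsection{The limiting set $X(\delta)$}\label{S:limit}
For an affine function $\ell$ on $\R^I$, let $\|\ell\|$ be the norm of its vector of coefficients, including the constant term. For $\calA$ similar to $\calB$ and $v\in\R^n$, set
\[
   \delta(\calA,v)\ :=\ \Bigl(\frac{\ell_{I,j}}{1+\|\ell_{I,j}\|}\ \Bigm|\ I\mbox{ a basis},\ j\in[n]\Bigr)\,.
\]
This is a bounded semialgebraic function of $(\calA,v)$.

Suppose that each $\calA_i$ is similar to $\calB$ and that $\delta(\calA_i,v_i)$ converges to $\delta=(\delta_{I,j})$. Put $X_i:=X_{\calA_i,\Exp v_i}$, and write $\ell^{(i)}_I$ and $f_I^{(i)}$ for the maps associated to $X_i$. For each basis $I$, define
\[
  F_I:=\{j\in[n]\mid\|\delta_{I,j}\|<1\}
  \qquad\mbox{and}\qquad
  U_I:=\{x\in\R^I\mid\delta_{I,j}(x)<0\mbox{ for all }j\notin F_I\}\,.
\]
Note that $I\subset F_I$. If $j\in F_I$, then $\ell^{(i)}_{I,j}$ converges to $\overline{\ell}_{I,j}:=\delta_{I,j}/(1-\|\delta_{I,j}\|)$. If $j\notin F_I$, then $\|\ell^{(i)}_{I,j}\|\to\infty$, and $\delta_{I,j}$ is a nonzero affine function that is invariant under translation by $\R\one$. In this case $\ell^{(i)}_{I,j}(x)$ tends to $-\infty$ when $\delta_{I,j}(x)<0$ and to $+\infty$ when $\delta_{I,j}(x)>0$. Let $Z_I\subset\simplex^{F_I}$ be the closure of the set of points $[\exp\overline{\ell}_{I,j}(x)\mid j\in F_I]$ for $x\in U_I$, and set
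\[
   X(\delta)\ :=\ \bigcup_I Z_I\,.
\]

Translating $x$ by $\R\one$ changes neither its membership in $U_I$ nor the point it gives, so we may set one coordinate of $x$ to zero. The exponent vectors indexed by $I$ are then the origin and the standard basis of $\R^d$. Thus $Z_I$ is either empty or a $d$-dimensional truncated toric variety with support $F_I$.

\begin{lemma}\label{L:limit}
We have $\lim_{i\to\infty}X_i=X(\delta)$. If $F_I=F_J$, then $Z_I=Z_J$.
\end{lemma}

\begin{proof}
By compactness, we may assume that $X_i$ converges to some $X$ and show that $X=X(\delta)$. If $x\in U_I$, then $f_I^{(i)}(\Exp x)$ converges to the vector with coordinates $\exp\overline{\ell}_{I,j}(x)$ for $j\in F_I$ and $0$ otherwise. Hence $X(\delta)\subset X$. If $x\notin U_I$ and no $\delta_{I,j}$ with $j\notin F_I$ vanishes at $x$, then $\|f_I^{(i)}(\Exp x)\|\to\infty$. So for almost every $y\in\R^I_>$, the sequence $f^{(i)}_I(y)$ either tends to infinity or converges to a positive multiple of a point of $Z_I$.

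Suppose that $z\in X\smallsetminus X(\delta)$. Choose $0<\epsilon\leq1$ so that no point of $X(\delta)$ is within distance $2\epsilon$ of $z$. Let $\Omega_{I,i}\subset(0,2]^I$ be the preimage of $W(z,2\epsilon)$ under $f_I^{(i)}$. As $W(z,2\epsilon)$ is compact and contains no multiple of a point of $Z_I$, almost every $y$ lies in only finitely many of the sets $\Omega_{I,i}$. By bounded convergence, $\vol\Omega_{I,i}\to0$ for each $I$. However, for large $i$ there is a $z_i\in X_i$ with $\|z_i-z\|\leq\epsilon$, and then $W(z_i,\epsilon)\subset W(z,2\epsilon)$. By Lemma~\ref{L:volume}, $\max_I\vol\Omega_{I,i}\geq\gamma\epsilon^d$, a contradiction.

Now suppose that $F_I=F_J$. The affine isomorphism $g_i\colon\R^I\to\R^J$ given by $x\mapsto\ell_I^{(i)}(x)|_J$ has inverse $x'\mapsto\ell^{(i)}_J(x')|_I$. Both converge, as $J\subset F_I$ and $I\subset F_J$, so $g:=\lim g_i$ is an isomorphism. We have $\ell^{(i)}_{I,j}=\ell^{(i)}_{J,j}\circ g_i$. Therefore $\overline{\ell}_{I,j}=\overline{\ell}_{J,j}\circ g$ for $j\in F_I$, and $\delta_{I,j}$ is a positive multiple of $\delta_{J,j}\circ g$ for $j\notin F_I$. Thus $g(U_I)=U_J$ and $Z_I=Z_J$.
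\end{proof}

\begin{example}
Every truncated toric variety is a piece of some limit, in a large enough simplex. Given the data $(\be_j,w_j\mid j\in F)$ and $U=\{\theta\mid\bg_k\cdot\theta+\beta_k<0\mbox{ for }k=1,\dotsc,m\}$, adjoin the points $t\bg_k$ with weights $\exp(t\beta_k)$ and let $t\to\infty$. For a basis $I\subset F$, we find that $F_I=F$ and that $Z_I$ is the given truncated toric variety.
\end{example}

We will use three standard facts about semialgebraic sets~\cite{vdD}. A semialgebraic subset of $\R$ contains either all large numbers or none. A bounded semialgebraic function of $t$ has a limit as $t\to\infty$. A semialgebraic family of nonempty sets has a semialgebraic section.

\begin{lemma}\label{L:arc}
If $\calA(t)$ and $v(t)$ are semialgebraic, then $X_{\calA(t),\Exp v(t)}$ converges as $t\to\infty$. Every set $X(\delta)$ is such a limit.
\end{lemma}

\begin{proof}
For large $t$, the configurations $\calA(t)$ lie in one similarity class, and $\delta(\calA(t),v(t))$ has a limit. Applying Lemma~\ref{L:limit} to each sequence $t_i\to\infty$ proves the first statement. For the second, the pairs $(\calA,v)$ with $\calA$ similar to $\calB$ and $\|\delta(\calA,v)-\delta\|<1/t$ form a semialgebraic family of nonempty sets indexed by $t>0$. By Lemma~\ref{L:limit}, any semialgebraic section gives a family with limit $X(\delta)$.
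\end{proof}

\subsection{Random regular triangulations}
Let $\xi=(\xi_1,\dotsc,\xi_n)$ be independent exponential random variables of mean one, so that $\xi$ has density $e^{-\|\xi\|}$ on $\R^n_>$. Let $\calA$ be similar to $\calB$ and $w=\Exp(v)$. Almost surely $v-\Log\xi$ is generic, and we obtain a random regular triangulation
\[
   T(v)\ :=\ \calS_\calA(v-\Log\xi)\,.
\]
For a basis $I$, the vector $\ell_I(\Log\xi|_I)-\Log\xi$ vanishes on $I$ and lies in $v-\Log\xi+\Aff(\calA)$, so it equals $D_I^\calA(v-\Log\xi)$. Thus, almost surely,
\begin{equation}\label{Eq:event}
   I\in T(v)\quad\Longleftrightarrow\quad f_I(\xi|_I)\leq\xi\,.
\end{equation}
Conditioning on $\xi|_I=y$ and using $\Pr[\xi_j\geq t]=e^{-t}$ gives
\begin{equation}\label{Eq:prob}
   \Pr[I\in T(v)]\ =\ \int_{\R^I_>}e^{-\|f_I(y)\|}\,dy\,.
\end{equation}

\begin{lemma}\label{L:Gumbel}
If $\calA$ is similar to $\calB$, then $\Phi(X_{\calA,\Exp v})=\E[\phi_{T(v)}]$.
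\end{lemma}

\begin{proof}
Let $\tau\in\R^n_>$. With coordinatewise products and quotients, the charts of $X_{\calA,\tau w}$ are $y\mapsto\tau f_I(y/\tau|_I)$. Apply Lemma~\ref{L:integral} to this variety and $g(z)=e^{-\|z\|}$, and rescale $y$, to get
\[
  d!\,\vol\Delta_\calB\ =\ \sum_I|\det B_I|\Bigl(\prod_{k\in I}\tau_k\Bigr)\int_{\R^I_>}e^{-\tau\cdot f_I(y)}\,dy\,.
\]
We differentiate with respect to $\tau_j$ at $\tau=\one$. This may be done under the integral sign, since for $\tau\geq\frac12\one$ we have $f_I(y)_j\,e^{-\tau\cdot f_I(y)}\leq4e^{-\|f_I(y)\|/4}\leq4e^{-\|y\|/4}$. Using~\eqref{Eq:prob}, we obtain
\[
  \sum_{I\ni j}|\det B_I|\,\Pr[I\in T(v)]\ =\ \sum_I|\det B_I|\int_{\R^I_>}f_I(y)_j\,e^{-\|f_I(y)\|}\,dy\,.
\]
The left side is the $j$th coordinate of $r!\,\E[\phi_{T(v)}]$. By Lemma~\ref{L:integral} with $g(z)=z_je^{-\|z\|}$, the right side is the $j$th coordinate of $\Phi(X_{\calA,w})$ multiplied by $\int_0^\infty t^{d+1}e^{-t}dt=r!$.
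\end{proof}

We compare two weights by using the same $\xi$ for both.

\begin{lemma}\label{L:differ}
Let $\calA$ be similar to $\calB$, and let $X=X_{\calA,\Exp v}$ and $X'=X_{\calA,\Exp v'}$. Then
\[
   \Pr[T(v)\neq T(v')]\ \geq\ \frac{\gamma}{2^{d+4}e^2}\,d_H(X,X')^{d+1}\,.
\]
\end{lemma}

\begin{proof}
Let $\eta:=d_H(X,X')\leq2$, which we may assume is positive. Exchanging $X$ and $X'$ if necessary, there is a $z\in X$ at distance $\eta$ from $X'$. By Lemma~\ref{L:volume}, there is a basis $I$ for which $\Omega:=f_I^{-1}(W(z,\eta/2))$ has volume at least $\gamma(\eta/2)^d$.

Write $f$ and $f'$ for the values at $y$ of the charts of $X$ and $X'$ associated to $I$, and $f\vee f'$ for their coordinatewise maximum. By~\eqref{Eq:event}, the probability that $I$ lies in exactly one of $T(v)$ and $T(v')$ is
\begin{equation}\label{Eq:exactlyone}
   \int_{\R^I_>}\bigl(e^{-\|f\|}+e^{-\|f'\|}-2e^{-\|f\vee f'\|}\bigr)\,dy\,.
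\end{equation}
The integrand is nonnegative, and we bound it from below on $\Omega$.

Let $y\in\Omega$. Then $1\leq\|f\|\leq2$, the point $[f]$ is within $\eta/2$ of $z$, and $[f']\in X'$. Hence
\[
   \frac\eta2\ \leq\ \bigl\|[f]-[f']\bigr\|\ \leq\ \frac{2\|f-f'\|}{\|f\|}\ \leq\ 2\|f-f'\|\,.
\]
Put $m:=\min\{\|f\|,\|f'\|\}\leq2$. Since $2\|f\vee f'\|=\|f\|+\|f'\|+\|f-f'\|$, we have $\|f\vee f'\|\geq m+\eta/8$. The integrand is therefore at least
\[
   e^{-m}-e^{-\|f\vee f'\|}\ \geq\ e^{-2}(1-e^{-\eta/8})\ \geq\ e^{-2}\,\eta/16\,.
\]
Multiplying by $\vol\Omega$ gives the stated lower bound for~\eqref{Eq:exactlyone}.
\end{proof}

\subsection{Identification with the secondary polytope}

\begin{proof}[Proof of Theorem~\ref{Th:uniform}]
By Lemmas~\ref{L:Lipschitz} and~\ref{L:compact}, $\calH(\calA)\subset\calG(\calB)$ and the second inequality of~\eqref{Eq:Holder} holds. By continuity, it suffices to prove the first for $X=X_{\calA,\Exp v}$ and $X'=X_{\calA,\Exp v'}$. Let $\mu$ be given by Lemma~\ref{L:monotone} for $\lambda=v'-v$. It does not depend on $\xi$. Applying that lemma with $u=v-\Log\xi$, and using Lemma~\ref{L:Gumbel}, gives
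\[
  \|\Phi(X')-\Phi(X)\|\ \geq\ \E\bigl[\mu\cdot(\phi_{T(v')}-\phi_{T(v)})\bigr]
  \ \geq\ \kappa\Pr[T(v)\neq T(v')]\,.
\]
Lemma~\ref{L:differ} now gives the first inequality. In particular, $\Phi$ is injective on $\calH(\calA)$.

To find its image, define $G(v):=\Phi(X_{\calA,\Exp v})$ on $\ker A$, which is a complement to $\Aff(\calA)$. This map is continuous and injective. It takes values in $\Sigma(\calB)$ by Lemma~\ref{L:Gumbel}, as each $T(v)$ is also a regular triangulation of $\calB$. Both $\ker A$ and $\Sigma(\calB)$ have dimension $n-r$, so by invariance of domain the image of $G$ is an open subset of the relative interior of $\Sigma(\calB)$.

We show that it is also closed in the relative interior. Suppose that $G(v_k)\to q$ and that $q$ is not in the image. Then $\|v_k\|\to\infty$, and we may assume that $v_k/\|v_k\|$ converges to some $\lambda\notin\Aff(\calA)$. Choose $\mu$ whose $\calB$-pattern is the $\calA$-pattern of $\lambda$. Then $\mu\notin\Aff(\calB)$, so $\mu$ is not constant on $\Sigma(\calB)$. For almost every $\xi$, all the vectors $v_k-\Log\xi$ are generic. For large $k$, the pattern of $v_k-\Log\xi$ agrees with that of $\lambda$ wherever the latter is nonzero. Thus $\mu$ lies in the closure of the chamber of $\calB$ having this pattern, and so $\mu\cdot\phi_{T(v_k)}=h(\mu)$. By Lemma~\ref{L:Gumbel} and bounded convergence, $\mu\cdot q=h(\mu)$, and $q$ lies on a proper face.

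The image of $G$ is therefore the whole relative interior. Since $\calH(\calA)$ is the compact closure of the set of varieties $X_{\calA,w}$, we conclude that $\Phi(\calH(\calA))=\Sigma(\calB)$.

For the last statement, take $n=r+1$ and let $\calA=\calB$ consist of the vertices of a simplex followed by its barycenter. Its regular triangulations are $T_0=\{[r]\}$ and $T_1=\{[n]\smallsetminus\{k\}\mid k\in[r]\}$. Let $X_\epsilon$ be the toric variety with weight $\Exp(v)=(1,\dotsc,1,1/\epsilon)$. By~\eqref{Eq:toric}, $X_\epsilon\to|T_1|$ as $\epsilon\to0$. As $[\epsilon:\dotsb:\epsilon:1]\in X_\epsilon$, we have $d_H(X_\epsilon,|T_1|)\geq\epsilon/(1+r\epsilon)$. For $0<\alpha<1$, equivalence~\eqref{Eq:event} and Markov's inequality give
\[
  \Pr[T(v)=T_0]\ =\ \Pr[\xi_1\dotsb\xi_r\leq(\epsilon\xi_n)^r]
  \ \leq\ \epsilon^{r\alpha}\,\E[\xi_n^{r\alpha}]\,\E[\xi_1^{-\alpha}]^r\,,
\]
and these expectations are finite. By Lemma~\ref{L:Gumbel}, $\Phi(|T_1|)=\phi_{T_1}$ and $\|\Phi(X_\epsilon)-\Phi(|T_1|)\|=O(\epsilon^{r\alpha})$. As $\alpha<1$ is arbitrary, no exponent less than $r=d+1$ is possible.
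\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Pass to a subsequence lying in one strong similarity class, and let $\calB$ be its first term. By Theorem~\ref{Th:uniform}, the restriction of $\Phi$ to $\calH(\calA_i)$ has an inverse $\Psi_i\colon\Sigma(\calB)\to\calH(\calA_i)\subset\calG(\calB)$, and
\[
   d_H(\Psi_i(q),\Psi_i(q'))\ \leq\ (M\|q-q'\|)^{1/r}\,.
\]
As $\calG(\calB)$ is compact, the Arzel\`a--Ascoli Theorem gives a further subsequence, in which we keep the first term, such that $\Psi_i$ converges uniformly to a continuous map $\Psi$. We have $\Phi(\Psi(q))=q$ for all $q\in\Sigma(\calB)$. This is the required subsequence.

Let $X\in\calL$. Then $X\in\calG(\calB)$, which gives (iii). In a sequence $X_{\calA_i,\Exp v_i}$ converging to $X$, pass to a subsequence along which $\delta(\calA_i,v_i)$ converges. Lemmas~\ref{L:limit} and~\ref{L:arc} then give (i) and (ii).

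For any weights, $X_i:=X_{\calA_i,w_i}$ equals $\Psi_i(\Phi(X_i))$. If $\Phi(X_i)\to q$ along a subsequence, then $X_i\to\Psi(q)$ along it, by uniform convergence. Conversely, if $X_i\to X$ along a subsequence, then $\Phi(X_i)\to\Phi(X)$, and so $X=\Psi(\Phi(X))$. This proves the convergence criterion and shows that $\calL$ lies in the image of $\Psi$. Given $q\in\Sigma(\calB)$, choose $w_i$ with $d_H(X_{\calA_i,w_i},\Psi_i(q))<1/i$. These varieties converge to $\Psi(q)$, so $\Psi(q)\in\calL$. Thus $\Phi$ and $\Psi$ are inverse homeomorphisms between $\calL$ and $\Sigma(\calB)$, proving (iv).

Finally, let $\calS=\calS_\calB(\mu)$, and let $g(p)$ be the maximum of $\mu\cdot z$ on the fiber $\{z\in\simplex\mid\taut_\calB(z)=p\}$. Suppose that $p$ lies in the convex hull of a facet $F$, which is the zero set of some $D^\calB_I\mu\leq0$. On the fiber, $\mu\cdot z$ and $(D_I^\calB\mu)\cdot z$ differ by a constant, so the maximum is attained exactly at the points of the fiber in $\simplex^F$. Hence $g$ is affine on the convex hull of each facet, it is continuous, and the maximizers in all fibers form $|\calS|$. Integrating over the simplices of a regular triangulation $T$ that refines $\calS$ gives $\int g=\mu\cdot\phi_T=h(\mu)$. Since $\mu\cdot s_X\leq g$ and both functions are continuous, $\mu\cdot\Phi(X)=h(\mu)$ if and only if $X\subset|\calS|$.
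\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:family}]
For $t_0$ sufficiently large, all $\calA(t)$ with $t\geq t_0$ are strongly similar to $\calB=\calA(t_0)$. Let $X$ be the limit of $X_{\calA(t_i),\Exp v_i}$ with $t_i\to\infty$. We may assume that $\delta(\calA(t_i),v_i)$ converges to some $\delta$, so that $X=X(\delta)$. The bounded semialgebraic function $m(t):=\inf_v\|\delta(\calA(t),v)-\delta\|$ tends to $0$ along $\{t_i\}$, and hence as $t\to\infty$. Choose a semialgebraic $v(t)$ with $\|\delta(\calA(t),v(t))-\delta\|<m(t)+1/t$. By Lemma~\ref{L:limit}, $X_{\calA(t),\Exp v(t)}\to X$. With Lemma~\ref{L:arc}, this proves the first statement. It follows that every sequence $t_i\to\infty$ gives the same space $\calL$ of limits. The proof of Theorem~\ref{Th:main}, applied to an increasing sequence beginning with $t_0$, gives the second statement.
\end{proof}

\subsection{Convergent sequences of exponents}

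\begin{proof}[Proof of Theorem~\ref{Th:stable}]
Assume (b). Each basis $I$ is a facet of the subdivision induced by $\one_I$, and each facet with $r$ elements is a basis. So $\calA_i$ and $\calA$ eventually have the same bases. As $\calA_i\to\calA$, we may assume that all $\calA_i$ are similar to $\calA$ and have the same regular subdivisions. Note that $D_I^{\calA_i}\to D_I^\calA$ for each basis $I$.

Let $\rho$ be a coarsest regular subdivision other than the trivial one, $\{[n]\}$. By Proposition~\ref{P:GKZ}, it corresponds to a facet of each secondary polytope, so it is induced by unique vectors $\lambda_{\rho,i}\in\ker A_i$ and $\lambda_\rho\in\ker A$ of norm one. We claim that $\lambda_{\rho,i}\to\lambda_\rho$. Let $\lambda$ be the limit of a subsequence, which is a vector of norm one in $\ker A$. For each facet $F$ of $\rho$ and basis $I\subset F$, the vectors $D_I^{\calA_i}\lambda_{\rho,i}$ are nonpositive and vanish on $F$, and so the same is true of $D_I^\calA\lambda$. Thus $\rho$ refines the nontrivial subdivision $\calS_\calA(\lambda)$. These are therefore equal, and $\lambda=\lambda_\rho$.

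Let $X$ be a cluster point of $\{X_{\calA_i,\Exp v_i}\}$. Pass to a subsequence converging to $X$ for which one regular triangulation $T$ refines every $\calS_{\calA_i}(v_i)$. Then $v_i$ lies in the normal cone of $\Sigma(\calA_i)$ at the vertex corresponding to $T$. After adding an element of $\Aff(\calA_i)$, we may write
\[
   v_i\ =\ \sum_\rho t_{\rho,i}\,\lambda_{\rho,i}\qquad\mbox{with}\quad t_{\rho,i}\geq0\,,
\]
the sum over the coarsest nontrivial subdivisions refined by $T$. We may assume that each $t_{\rho,i}$ has a limit in $[0,\infty]$. Let $R$ be the set of $\rho$ for which this limit is infinite, and put
\[
   u_i:=\sum_{\rho\in R}t_{\rho,i}\lambda_{\rho,i}\,,\qquad
   \overline{v}_i:=v_i-u_i\,,\qquad\mbox{and}\qquad
   \calS:=\calS_\calA\Bigl(\sum_{\rho\in R}\lambda_\rho\Bigr)\,.
\]
Then $\overline{v}_i$ converges to some $v$.

Let $I\in T$, and for $\rho\in R$ let $F_\rho$ be the facet of $\rho$ containing $I$. The vectors $D_I^{\calA_i}\lambda_{\rho,i}$ and their limit $D_I^\calA\lambda_\rho$ vanish on $F_\rho$ and are negative elsewhere. Hence $F:=\bigcap_{\rho\in R}F_\rho$ (which is $[n]$ if $R$ is empty) is a facet of $\calS$, and $D_I^{\calA_i}u_i$ vanishes on $F$ and tends to $-\infty$ elsewhere. Every facet of $\calS$ arises in this way, as the simplices of $T$ cover $\Delta_\calA$. By Lemma~\ref{L:toric}, $X=X_\calA(\calS,\Exp v)$, which proves (a).

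Now assume (a) and suppose that (b) fails. Pass to a subsequence whose terms all have the same set of regular subdivisions, different from that of $\calA$. Let $\calS$ be one of these subdivisions. By~\eqref{Eq:toric}, there are weights $w_i$ such that $X_{\calA_i,w_i}$ is within Hausdorff distance $1/i$ of $X_{\calA_i}(\calS,\one)$. The latter set lies in $|\calS|$ and contains the barycenter of $\simplex^F$ for each $F\in\calS$. The same then holds for any cluster point $X$ of $\{X_{\calA_i,w_i}\}$, so the facets of $\calS$ are the maximal supports of points of $X$. By (a), $X=X_\calA(\calS',w)$ for a regular subdivision $\calS'$ of $\calA$, and comparing maximal supports gives $\calS=\calS'$.

Thus every regular subdivision of $\calA_i$ is one of $\calA$. By Proposition~\ref{P:GKZ}, we get an order-preserving injection from the nonempty faces of $\Sigma(\calA_i)$ to those of $\Sigma(\calA)$. Both polytopes have dimension $n-r$, so it takes complete flags of faces to complete flags. In a polytope, each proper nonempty face in a complete flag can be exchanged for exactly one other face, and any two complete flags are connected by such exchanges. The set of images of complete flags is closed under exchanges, so it contains every complete flag of $\Sigma(\calA)$. The injection is therefore onto, and $\calA_i$ has the same regular subdivisions as $\calA$, a contradiction.
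\end{proof}

\end{document}
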